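\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\eqref}
\newcommand{\q}{\quad}

\begin{document}

\title[Orthogonal polynomials without the Carleman condition]
{Orthogonal polynomials without the Carleman condition.\\ Necessary and sufficient conditions for the asymptotic formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask exactly when the orthogonal polynomials $P_n(z)$ with recurrence coefficients $a_n,b_n$ obey an explicit Liouville--Green formula whose phase does not depend on $z$. For large diagonal elements, $b_nb_{n+1}\geq 4a_n^2$, the answer is complete: the formula holds if and only if two explicit series converge. No regularity of the coefficients is assumed, and the critical case is included. In particular, the bounded variation hypothesis in Yafaev's formula for this case can be replaced by square summable variation, which is also necessary. For small diagonal elements we obtain necessary and sufficient conditions under a non-resonance assumption, and we prove that no criterion of the same form exists in general. We also give a criterion for essential self-adjointness.
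\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Given $a_n>0$ and $b_n\in\mathbb R$, consider the Jacobi equation
\begin{equation}\label{J}
a_{n-1}F_{n-1}+b_nF_n+a_nF_{n+1}=zF_n,\q n\in\mathbb Z_+,\q z\in\mathbb C,
\end{equation}
where $a_{-1}=1/2$. The orthonormal polynomials $P_n(z)$ form its solution with $P_{-1}=0$, $P_0=1$. We write $u_n'=u_{n+1}-u_n$ and put
\[
\beta_n=-\frac{b_n}{2\sqrt{a_{n-1}a_n}},\qquad k_n=\frac{a_n}{\sqrt{a_{n-1}a_{n+1}}}.
\]
Yafaev \cite{Y1} showed that the phases of solutions no longer depend on $z$ once the Carleman condition $\sum a_n^{-1}=\infty$ fails. His assumptions are
\begin{equation}\label{Y}
\sum a_n^{-1}<\infty,\q \beta_n\to\beta_\infty\neq\pm1,\q \{k_n-1\}\in\ell^1,\q \{\beta_n'\}\in\ell^1 .
\end{equation}
With $n_0$ large and fixed, he proved that
\begin{equation}\label{Y+}
P_n(z)=(\sgn\beta_\infty)^na_n^{-1/2}e^{\psi_n}\big(\kappa(z)+o(1)\big),\q
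\psi_n=\sum_{m=n_0}^{n-1}\arccosh|\beta_m|,
\end{equation}
if $|\beta_\infty|>1$, and that every solution of \e{J} has the form
\begin{equation}\label{Y-}
F_n=a_n^{-1/2}\big(\kappa_+e^{-i\phi_n}+\kappa_-e^{i\phi_n}+o(1)\big),\q
\phi_n=\sum_{m=n_0}^{n-1}\arccos\beta_m,
\end{equation}
if $|\beta_\infty|<1$. See also the survey \cite{Y3}.

These results have been extended in two directions. \'Swiderski and Trojan \cite{ST1,ST2} treated periodically modulated coefficients from Stolz classes, in which a difference of some finite order is summable. Their phases come from an iterated diagonalization. The critical case $|\beta_\infty|=1$ was studied for coefficients with power expansions in \cite{Y2,Y4}, and under weighted bounded variation assumptions in \cite{ST3}. All these asymptotic formulas are derived from sufficient conditions of regularity. Here we look for conditions which are also necessary.

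Three other groups of results are related to ours. Damanik and Simon \cite{DS} characterized Szeg\H{o} asymptotics, with an unmodified phase, for bounded Jacobi matrices. Bessonov and Denisov \cite{BD} characterized the Szeg\H{o} class of diagonal canonical systems, and their theorem suggested to us the form of our criterion (see Sect.~5.3). Finally, there are criteria for asymptotic equivalence of two non-oscillatory equations \cite{CS} (see also \cite{HW}) and for a positive Jacobi operator to have a trace class inverse \cite{St}. They are stated in terms of solutions, whereas ours involve the coefficients only.

\subsection{Main results}

If $b_nb_{n+1}>0$ for $n\geq n_0$, we set
\[
\gamma_n=\frac{\sqrt{b_nb_{n+1}}}{2a_n},\qquad \nu=-\sgn b_n\q (n\geq n_0).
\]
Note that $\gamma_n^2=\beta_n\beta_{n+1}/k_n$. We begin with large diagonal elements, that is,
\begin{equation}\label{large}
b_nb_{n+1}\geq 4a_n^2,\q n\geq n_0 .
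\end{equation}
This says only that the numbers $\vartheta_n=\arccosh\gamma_n\geq0$ are defined. We introduce the phase, the amplitude and the Ansatz by
\begin{equation}\label{Ans}
\varphi_n=\sum_{m=n_0}^{n-1}\vartheta_m,\q
A_n=\Big(1+2\sum_{m=n_0}^{n-1}e^{-2(\varphi_n-\varphi_m)}\Big)^{1/2},\q
Q_n=\frac{\nu^nA_ne^{\varphi_n}}{\sqrt{|b_n|}} .
\end{equation}
The Wronskian of two solutions is $\{F,G\}=a_n(F_nG_{n+1}-F_{n+1}G_n)$.

\begin{theorem}\label{T1}
Under the sole assumption \e{large}, the following are equivalent.
\begin{enumerate}
\item[(i)] For every real $z$, the sequence $P_n(z)/Q_n$ is bounded.
\item[(ii)] The coefficients satisfy
\begin{equation}\label{crit}
\sum_n (A_{n+1}-A_n)^2<\infty\q\text{and}\q \sum_n\frac{A_n^2}{|b_n|}<\infty .
\end{equation}
\item[(iii)] Uniformly on compact subsets of $\mathbb C$,
\[
P_n(z)=Q_n\big(\kappa(z)+o(1)\big),\q n\to\infty,
\]
where $\kappa$ is an entire function without non-real zeros.
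\end{enumerate}
In this case equation \e{J} has a Jost solution
\begin{equation}\label{Jost}
f_n(z)=\nu^n|b_n|^{-1/2}A_ne^{-\varphi_n}(1+o(1)),
\end{equation}
locally uniformly in $z$. The functions $f_n(z)$ are entire of minimal exponential type, and $\kappa(z)=-\nu\{P(z),f(z)\}$.
\end{theorem}

The sequence $\gamma_n$ may tend to $1$, tend to infinity, or have no limit, and nothing is required of $a_n$ separately. If $\liminf\gamma_n>1$, then by Proposition~\ref{amp} condition \e{crit} reads
\[
\Big\{\Big(\frac{a_n^2}{b_nb_{n+1}}\Big)'\Big\}\in\ell^2,\qquad \{b_n^{-1}\}\in\ell^1,
\]
and under this condition $A_n$ may be replaced by $\sqrt{\coth\vartheta_n}$. We also obtain the exact range of validity of Yafaev's own formula.

\begin{theorem}\label{T2}
Let $\beta_n\to\beta_\infty$, $1<|\beta_\infty|<\infty$, and $\{k_n-1\}\in\ell^1$. Then \e{Y+} holds for all $z\in\mathbb C$ with some finite $\kappa(z)$ if and only if
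\[
\sum a_n^{-1}<\infty\q\text{and}\q \sum(\beta_{n+1}-\beta_n)^2<\infty .
\]
In this case \e{Y+} is locally uniform, and $\kappa$ is entire without non-real zeros.
\end{theorem}

We pass to small diagonal elements. Suppose that a sequence $\theta_n\to\theta_\infty$, $n\geq n_0$, is related to the coefficients in one of two ways.
\begin{enumerate}
\item[(a)] $\theta_n\in(0,\pi)$, $\theta_\infty\in[0,\pi)$, and $\sum\delta_n/\sin\theta_n<\infty$ for
\[
\delta_n=|\beta_n-\cos\theta_n|+|k_n-1|+a_n^{-1}.
\]
We then put $q_n=(a_n\sin\theta_n)^{-1/2}$.
\item[(b)] $b_nb_{n+1}>0$, $\theta_n\in(0,\pi/2)$, $\theta_\infty\in[0,\pi/2)$, and $\sum\delta_n/\sin\theta_n<\infty$ for
\[
\delta_n=|\gamma_n-\cos\theta_n|+|b_n|^{-1}.
\]
We then put $q_n=\nu^n(|b_n|\tan\theta_n)^{-1/2}$.
\end{enumerate}
The basic choices are $\cos\theta_n=\beta_n$ and $\cos\theta_n=\gamma_n$. Setting (a) is that of \cite{Y1}, while (b) requires no regularity of $a_n$. The case $\beta_\infty=-1$ reduces to $\beta_\infty=1$ by the change $b_n\mapsto-b_n$. We say that \emph{the oscillating formula holds} if, for every $z\in\mathbb C$ and every solution of \e{J}, there are constants $\kappa_\pm$ such that
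\begin{equation}\label{osc}
F_n=q_n\big(\kappa_+e^{-i\phi_n}+\kappa_-e^{i\phi_n}+o(1)\big),\q \phi_n=\sum_{m=n_0}^{n-1}\theta_m .
\end{equation}
For a smooth function $g(\omega)=\sum_{j\in\mathbb Z} g_je^{ij\omega}$, we write $(g(D)d)_n=\sum_jg_jd_{n+j}$.

\begin{theorem}\label{T3}
Assume {\rm(a)} or {\rm(b)}.

$1^0$ Let $\theta_\infty>0$. Put $d_n=(\cos\theta_n)'$ for $n\geq n_0$ and $d_n=0$ otherwise. Suppose that, for some even $2\pi$-periodic $C^\infty$ function $p\geq0$,
\begin{equation}\label{NR}
p(2\theta_\infty)>0\q\text{and}\q p(D)d\in\ell^1 .
\end{equation}
Then the condition $d\in\ell^2$ is sufficient for the oscillating formula. It is also necessary, provided that $\theta_\infty\neq\pi/2$ and $\cos\omega-\cos2\theta_\infty$ has the same sign at all zeros $\omega$ of $p$.

$2^0$ Let $\theta_\infty=0$. Suppose that $L_n=\cot\theta_n$ satisfies $L_n'\to0$ and $\{L_n''\}\in\ell^1$. Then the oscillating formula holds if and only if $\sum (L_n')^2/L_n<\infty$.

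In both cases, if the formula holds, then the map $F\mapsto(\kappa_+,\kappa_-)$ is a bijection onto $\mathbb C^2$, and for $F=P(z)$ relation \e{osc} is locally uniform with entire $\kappa_\pm(z)$.
\end{theorem}

Formula \e{Y-} under assumptions \e{Y} is the case $p=1$. The choice $p=(1-\cos\omega)^r$ covers every sequence $\cos\theta_n$ having a summable difference of some order. Thus, if $\cos\theta_n$ lies in a Stolz class and $\cos\theta_\infty\neq0,\pm1$, the explicit formula is true exactly when $d\in\ell^2$.

One would like to drop \e{NR} and have a criterion like \e{crit} for all small diagonal elements. This is impossible.

\begin{theorem}\label{T4}
Let $a_n=2^n$ and $\beta_\infty\in(-1,1)$, and consider all sequences with $\{\beta_n-\beta_\infty\}\in\ell^2$. There are no continuous functions $\Theta_n\geq0$, each depending on finitely many of the $\beta_m$, such that the validity of \e{Y-} for all $z$ and all solutions is equivalent to $\sum\Theta_n<\infty$.
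\end{theorem}

\subsection{Scheme of the approach}

We keep the framework of \cite{Y1}: an Ansatz, a multiplicative substitution and a Volterra equation. The additional steps are as follows.

A. Under assumption \e{large} there is a quadratic expression which is monotone along solutions. Freezing it yields the Ansatz \e{Ans}, whose remainder turns out to have a fixed sign and to be quadratic in $A_n'$ (Sect.~2).

B. The Volterra equation gives the sufficiency of \e{crit}, and the monotonicity gives its necessity. Theorem~\ref{T2} then follows by a concavity argument (Sect.~3).

C. For small diagonal elements, sufficiency is obtained by a transformation of Harris--Lutz type \cite{HL,BL}. The use of square summability in sufficient conditions goes back to Hartman and Wintner \cite{HaWi}, and \e{NR} is akin to the generalized bounded variation of Lukic \cite{Lu}. Necessity comes from a sum rule for the phase (Sect.~4).

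D. Theorem~\ref{T4} is proved by a Baire category argument (Sect.~5).

\subsection{Jacobi operators}

Let $J_0$ be the operator in $\ell^2(\mathbb Z_+)$ defined by the left-hand side of \e{J} on finitely supported sequences. Recall \cite{Akh} that $J_0$ has deficiency indices $(1,1)$ if all solutions of \e{J} with $z=0$ belong to $\ell^2$, and is essentially self-adjoint otherwise. Since $\{q_n\}\in\ell^2$, the oscillating formula implies that the indices are $(1,1)$. For large diagonal elements we have the following result.

\begin{corollary}\label{SA}
Assume \e{large}. If $\sum Q_n^2=\infty$, then $J_0$ is essentially self-adjoint. If $\{A_n'\}\in\ell^2$, the converse is also true.
\end{corollary}

\section{Ansatz}

Condition \e{large} is assumed in Sect.~2 and~3. Letters $C,c$ denote positive constants.

\subsection{A monotone quantity}

For $n>n_0$, the substitution $F_n=\nu^n|b_n|^{-1/2}y_n$ turns \e{J} into
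\begin{equation}\label{y}
\gamma_{n-1}^{-1}y_{n-1}+\gamma_n^{-1}y_{n+1}=2(1-z/b_n)y_n .
\end{equation}
Put $x_n=e^{-2\varphi_n}$. With an arbitrary real sequence $y_n$ we associate $v_n=e^{-\varphi_n}y_n$ and
\[
M_n^+=x_ny_n(\gamma_n^{-1}y_{n+1}-y_n),\qquad M_n^-=x_ny_n(y_n-\gamma_{n-1}^{-1}y_{n-1}).
\]

\begin{lemma}\label{id}
We have
\begin{align}
M_{n+1}^--M_n^+&=(v_n')^2,\label{id1}\\
x_n^{-1}M_n^++x_{n+1}^{-1}M_{n+1}^-&=y_{n+1}^2-y_n^2,\label{id2}\\
M_n^+-M_n^-&=x_ny_n(\gamma_{n-1}^{-1}y_{n-1}+\gamma_n^{-1}y_{n+1}-2y_n).\label{id3}
\end{align}
\end{lemma}

\begin{proof}
The last two relations are immediate. For the first one, write
\[
M_n^+=\gamma_n^{-1}e^{\vartheta_n}v_nv_{n+1}-v_n^2,\qquad M_{n+1}^-=v_{n+1}^2-\gamma_n^{-1}e^{-\vartheta_n}v_nv_{n+1}
\]
and use $e^{\vartheta_n}+e^{-\vartheta_n}=2\gamma_n$.
\end{proof}

\subsection{Multiplicative substitution}

Let $r_n=A_ne^{\varphi_n}$. Definition \e{Ans} gives $A_n\geq1$ and the two equivalent relations
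\begin{equation}\label{rec}
r_{n+1}^2-r_n^2=x_n^{-1}+x_{n+1}^{-1},\qquad A_{n+1}^2-1=e^{-2\vartheta_n}(A_n^2+1).
\end{equation}
The first of them is \e{id2} with $M^\pm$ replaced by $1$, which explains the choice of $A_n$. Put $w_n=r_nr_{n+1}/\gamma_n$.

\begin{lemma}\label{sub}
For $n>n_0$, equation \e{J} for $F_n=Q_nu_n$ is equivalent to
\begin{equation}\label{u}
w_nu_n'-w_{n-1}u_{n-1}'=x_n^{-1}V_n(z)u_n,\qquad V_n(z)=W_n-2zA_n^2/b_n,
\end{equation}
where $W_n$ does not depend on $z$ and $0\leq W_n\leq (A_{n-1}')^2+(A_n')^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{id} to $y_n=r_n$, so that $v_n=A_n$. In view of \e{rec}, the linear system \e{id1}, \e{id2} has the solution
\[
M_n^+=1-\frac{x_n}{x_n+x_{n+1}}(A_n')^2,\qquad M_{n+1}^-=1+\frac{x_{n+1}}{x_n+x_{n+1}}(A_n')^2 .
\]
Hence $W_n:=M_n^--M_n^+$ obeys the stated bounds, and \e{id3} becomes
\[
w_{n-1}+w_n=2r_n^2-x_n^{-1}W_n .
\]
Equation \e{y} for $y_n=r_nu_n$, multiplied by $r_n$, reads
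\[
w_{n-1}u_{n-1}+w_nu_{n+1}=2r_n^2(1-z/b_n)u_n .
\]
Subtracting $(w_{n-1}+w_n)u_n$ from both sides, we get \e{u}.
\end{proof}

\subsection{Estimate of the kernel}

\begin{lemma}\label{ker}
If $\{A_n'\}\in\ell^2$, then $x_n\to0$, the series $s_n=\sum_{m\geq n}w_m^{-1}$ converges, and $s_n/x_n\to1/2$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $A_n=o(\sqrt n)$. If $\varphi_n$ were bounded, \e{Ans} would give $A_n^2\geq c(n-n_0)$. So $x_n\to0$.

We have $2\gamma_me^{-\varphi_m-\varphi_{m+1}}=x_m+x_{m+1}$, and this sum equals $x_mA_{m+1}^2-x_{m+1}A_m^2$ by \e{rec}. Therefore
\[
\frac2{w_m}=\frac{x_m+x_{m+1}}{A_mA_{m+1}}=x_m-x_{m+1}+A_m'\Big(\frac{x_m}{A_m}+\frac{x_{m+1}}{A_{m+1}}\Big).
\]
For large $m$ we have $1/2\leq A_{m+1}/A_m\leq2$. The square of the last bracket is then at most $2(x_m+x_{m+1})^2/(A_mA_{m+1})\leq8x_m/w_m$. Consequently, for every $\delta\in(0,1]$,
\[
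|2w_m^{-1}-(x_m-x_{m+1})|\leq\delta w_m^{-1}+2\delta^{-1}x_m(A_m')^2 .
\]
Summing this over finite ranges of $m$ with $\delta=1$, we see that $s_n<\infty$. Summing over all $m\geq n$, we find that
\[
|2s_n-x_n|\leq\delta s_n+2\delta^{-1}x_n\sum_{m\geq n}(A_m')^2 .
\]
It remains to let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Large diagonal elements}

\subsection{Necessity}

\begin{lemma}\label{nec}
If $t>0$ is large enough, then the sequence $u_n=P_n(\nu t)/Q_n$, $n\geq n_0$, is positive and increasing. If it is bounded, then \e{crit} holds.
\end{lemma}

\begin{proof}
Put $y_n=r_nu_n$. Each $u_n$ is a polynomial in $t$ of degree $n$ with a positive leading coefficient. So $u_{n_0+1}>u_{n_0}>0$ and $M_{n_0}^+>0$ for large $t$. Since $V_n(\nu t)=W_n+2tA_n^2/|b_n|\geq0$, equation \e{u} shows by induction that $u_n'>0$ for all $n\geq n_0$.

By \e{y} and \e{id3}, $M_n^+-M_n^-=2tv_n^2/|b_n|$, where $v_n=A_nu_n$. Together with \e{id1}, this shows that
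\[
0<M_{n_0}^+\leq M_{n_0+1}^-\leq M_{n_0+1}^+\leq M_{n_0+2}^-\leq\cdots .
\]
Let $M\leq\infty$ be the limit of this sequence. By \e{id2} and \e{rec}, the ratio $(y_n^2)'/(r_n^2)'$ is a weighted mean of $M_n^+$ and $M_{n+1}^-$. As $r_n^2$ increases to infinity, the Stolz--Ces\`aro theorem gives $u_n^2\to M$.

Suppose that $u_n$ is bounded. Then $M<\infty$, that is,
\begin{equation}\label{en}
\sum\big((v_n')^2+2tv_n^2/|b_n|\big)<\infty .
\end{equation}
Since $v_n\geq u_{n_0}A_n$, the second condition \e{crit} follows. Next, by \e{id2},
\[
2u_{n_0}u_n'\leq u_{n+1}^2-u_n^2\leq\frac{y_{n+1}^2-y_n^2}{r_{n+1}^2}\leq\frac{2M}{A_{n+1}^2}.
\]
Thus $\sum A_{n+1}^2(u_n')^2\leq C\sum u_n'<\infty$. The identity $u_nA_n'=v_n'-A_{n+1}u_n'$ and \e{en} now yield $\{A_n'\}\in\ell^2$.
\end{proof}

\subsection{Jost solutions and orthogonal polynomials}

\begin{proof}[Proof of Theorem~\ref{T1}]
Clearly (iii) implies (i), and (i) implies (ii) by Lemma~\ref{nec}. Assume (ii). By Lemmas~\ref{sub} and~\ref{ker},
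\[
s_mx_m^{-1}|V_m(z)|\leq(1+|z|)\varepsilon_m,\q\text{where }\{\varepsilon_m\}\in\ell^1\text{ does not depend on }z.
\]
Summing \e{u} twice, we see that every solution satisfies
\begin{equation}\label{fw}
u_n=u_{n_0}+w_{n_0}u_{n_0}'(s_{n_0}-s_n)+\sum_{m=n_0+1}^{n-1}(s_m-s_n)x_m^{-1}V_mu_m .
\end{equation}
Here $0\leq s_m-s_n\leq s_m$. By the discrete Gronwall inequality $u_n$ is bounded, and by dominated convergence it has a limit. For $u_n=P_n(z)/Q_n$ both facts hold locally uniformly in $z$, so the limit $\kappa(z)$ is entire. It does not vanish identically by Lemma~\ref{nec}. The zeros of $P_n$ are real, and hence so are those of $\kappa$ by Hurwitz's theorem. This proves (iii).

To construct the Jost solution, consider the Volterra equation
\[
g_n=1+\sum_{m>n}(1-s_m/s_n)\,s_mx_m^{-1}V_m(z)\,g_m,\q n\geq n_0 .
\]
Its Neumann series converges locally uniformly in $z$ and gives
\[
|g_n(z)-1|\leq\prod_{m>n}\big(1+(1+|z|)\varepsilon_m\big)-1 .
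\]
So $g_n\to1$, and each $g_n(z)$ is entire of minimal exponential type. The sequence $\tilde u_n=2s_ng_n$ satisfies
\[
w_n\tilde u_n'=-2-\sum_{m>n}x_m^{-1}V_m\tilde u_m .
\]
It therefore solves \e{u}, and $w_n\tilde u_n'\to-2$. We put $f_n=Q_n\tilde u_n$ and extend $f_n$ to $n<n_0$ by \e{J}. Relation \e{Jost} follows from $2s_n/x_n\to1$.

Finally, for $u_n=P_n/Q_n$ we have
\[
\{P,f\}=\tfrac12\nu w_n(u_n\tilde u_n'-u_n'\tilde u_n).
\]
By \e{u}, $|w_nu_n'\tilde u_n|\leq Cx_n+C\sum_{m\leq n}(x_n/x_m)|V_m|$, which tends to zero by dominated convergence. Hence $\{P,f\}=-\nu\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{SA}]
Let $z=0$, so that $V_n=W_n\geq0$. The solution of \e{u} with $u_{n_0}=u_{n_0+1}=1$ is non-decreasing. This gives a solution of \e{J} with $|F_n|\geq|Q_n|$ and proves the first assertion. If $\{A_n'\}\in\ell^2$, then $\{W_n\}\in\ell^1$, and \e{fw} with Lemma~\ref{ker} shows that all solutions are $O(Q_n)$.
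\end{proof}

\subsection{The amplitude}

We now compare $A_n$ with the usual Liouville--Green amplitude.

\begin{proposition}\label{amp}
Let $\vartheta_n>0$ for large $n$, and put $L_n=\coth\vartheta_n=(1-\gamma_n^{-2})^{-1/2}$. If $\{(\sqrt{L_n})'\}\in\ell^2$, then $\{A_n'\}\in\ell^2$ and $A_n^2/L_n\to1$. If $\liminf\gamma_n>1$, then $A_n$ is bounded, and each of the inclusions $\{A_n'\}\in\ell^2$ and $\{(\sqrt{L_n})'\}\in\ell^2$ is equivalent to $\{(\gamma_n^{-2})'\}\in\ell^2$.
\end{proposition}

\begin{proof}
Put
\[
\omega_n=1-e^{-2\vartheta_n}=\frac2{L_n+1},\q \rho_n=\frac{A_n^2}{L_n}-1,\q \epsilon_n=\frac{L_n}{L_{n+1}}-1 .
\]
By \e{rec}, $A_{n+1}^2-L_n=(1-\omega_n)(A_n^2-L_n)$, whence
\[
\rho_{n+1}=(1-\omega_n)\rho_n+\epsilon_n\big(1+(1-\omega_n)\rho_n\big).
\]
Suppose that $\{(\sqrt{L_n})'\}\in\ell^2$. Since $L_n\geq1$, we have $L_{n+1}/L_n\to1$, and the numbers $\eta_n=\epsilon_n^2/\omega_n\leq C((\sqrt{L_n})')^2$ are summable. The inequality $((1-\omega)X+Y)^2\leq(1-\omega)X^2+Y^2/\omega$ gives
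\[
1+\rho_{n+1}^2\leq(1+2\eta_n)(1+\rho_n^2)-\omega_n\rho_n^2 .
\]
It follows that $\rho_n^2$ has a finite limit and that $\sum\omega_n\rho_n^2<\infty$. As $L_n=o(n)$, we have $\sum\omega_n=\infty$, so the limit is zero. Moreover, $(A_n^2)'=-\omega_nL_n\rho_n$, and thus $(A_n')^2\leq(\omega_nL_n\rho_n/A_n)^2\leq C\omega_n\rho_n^2$. This proves the first assertion.

Let $\liminf\gamma_n>1$. Then $A_n$ is bounded by \e{Ans}. If $\{A_n'\}\in\ell^2$, then $e^{-2\vartheta_n}=(A_{n+1}^2-1)/(A_n^2+1)$ has square summable differences. It remains to note that $e^{-2\vartheta}$, $\sqrt{\coth\vartheta}$ and $\cosh^{-2}\vartheta$ are Lipschitz functions of one another for $\vartheta\geq c>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Here $\gamma_n\to|\beta_\infty|$, so \e{large} holds for large $n_0$, $\nu=\sgn\beta_\infty$, and $A_n$ has a finite limit. Since $\{k_n-1\}\in\ell^1$, the ratio $a_{n+1}/a_n$ has a finite positive limit, and so does $|b_n|/a_n$.

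The function $G(x)=\arccosh e^x$ has $G''(x)<0$ for $x>0$. With $l_n=\ln|\beta_n|$ we have $\vartheta_n=G((l_n+l_{n+1}-\ln k_n)/2)$. Hence, for large $n$,
\[
\vartheta_n=\tfrac12\big(G(l_n)+G(l_{n+1})\big)+j_n+O(|k_n-1|),\q c(\beta_n')^2\leq j_n\leq C(\beta_n')^2 .
\]
Denoting $\widehat Q_n=\nu^na_n^{-1/2}e^{\psi_n}$, we obtain, with some $C_0>0$,
\begin{equation}\label{QQ}
Q_n=(C_0+o(1))\,\widehat Q_n\exp\Big(\sum_{m<n}j_m\Big).
\end{equation}

If $\sum a_n^{-1}<\infty$ and $\{\beta_n'\}\in\ell^2$, then $\{\gamma_n'\}\in\ell^2$, and \e{crit} holds by Proposition~\ref{amp}. Theorem~\ref{T1} and \e{QQ} give \e{Y+} with the stated properties.

Conversely, assume \e{Y+}. By Lemma~\ref{nec}, $c|Q_n|\leq|P_n(\nu t)|\leq C|\widehat Q_n|$ for some $t$. So $\sum j_n<\infty$ by \e{QQ}, that is, $\{\beta_n'\}\in\ell^2$. Now $P_n(\nu t)/Q_n$ is bounded, so \e{crit} holds by the same lemma, and $\sum a_n^{-1}\leq C\sum|b_n|^{-1}<\infty$. \qed

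\section{Small diagonal elements}

We shall use the following elementary \emph{perturbation principle}. Let two systems $\xi_{n+1}=B_n\xi_n$ and $\xi_{n+1}=(B_n+E_n)\xi_n$ have invertible matrices, and let $\sum\|E_n\|<\infty$. If a fundamental matrix $X_n$ of the first system is bounded together with its inverse, then any fundamental matrix of the second one has the form $\widetilde X_n=X_n(K+o(1))$ with $\det K\neq0$. Indeed,
\[
X_{n+1}^{-1}\widetilde X_{n+1}=(I+X_{n+1}^{-1}E_nX_n)X_n^{-1}\widetilde X_n .
\]

\subsection{A model system}

In this subsection we assume (a) or (b). If $\theta_\infty=0$, we also assume that $L_n'\to0$ for $L_n=\cot\theta_n$.

In case (a), the sequence $y_n=a_n^{1/2}F_n$ satisfies
\[
y_{n-1}+k_ny_{n+1}=\big(2\beta_n+z(a_{n-1}a_n)^{-1/2}\big)y_n,
\]
where $a_n/a_{n-1}$ has a finite positive limit. We put $Y_n=(y_n+y_{n-1},\,y_n-y_{n-1})^\top$ and $Z_n=\tan(\theta_n/2)$.

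In case (b), we use \e{y} and put $Y_n=(y_n,\,y_n-\gamma_{n-1}^{-1}y_{n-1})^\top$ and $Z_n=\tan\theta_n$. Then
\[
Y_{n+1}=\begin{pmatrix}\gamma_n&\gamma_n\\ \gamma_n-\gamma_n^{-1}&\gamma_n\end{pmatrix}
\begin{pmatrix}1&0\\-2z/b_n&1\end{pmatrix}Y_n .
\]

In both cases, locally uniformly in $z$,
\[
Y_{n+1}=\left[\begin{pmatrix}\cos\theta_n&Z_n^{-1}\sin\theta_n\\-Z_n\sin\theta_n&\cos\theta_n\end{pmatrix}+O(\delta_n)\right]Y_n .
\]
Let $c_n=\frac12(\ln Z_n)'$. Then $c_n\to0$. If $\theta_\infty=0$, then moreover $c_n=o(\theta_n)$ by \e{cL} below, and $\sum\theta_n=\infty$ because $L_n=o(n)$. Introduce $\xi_n=(\xi_n^+,\xi_n^-)^\top$ by
\[
\xi_n^\pm=Z_n^{1/2}Y_n^{(1)}\mp iZ_n^{-1/2}Y_n^{(2)} .
\]
We obtain
\begin{equation}\label{sys}
\xi_{n+1}=(H_n\Lambda_n+E_n(z))\xi_n,\q
H_n=\begin{pmatrix}\cosh c_n&\sinh c_n\\ \sinh c_n&\cosh c_n\end{pmatrix},
\end{equation}
where $\Lambda_n=\diag(e^{i\theta_n},e^{-i\theta_n})$. Since $Z_n+Z_n^{-1}\leq C/\sin\theta_n$, the norms $\|E_n(z)\|\leq C\delta_n/\sin\theta_n$ are summable. The original solution is recovered by
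\begin{equation}\label{back}
F_n=q_n(\chi_n\xi_n^++\bar\chi_n\xi_n^-),
\end{equation}
with $\chi_n=2^{-3/2}e^{i\theta_n/2}$ in case (a) and $\chi_n=1/2$ in case (b). So $\chi_n\to\chi_\infty\neq0$.

Put $\Phi_n=\diag(e^{i\phi_n},e^{-i\phi_n})$. We call a system \emph{regular} if $\Phi_n^{-1}X_n$ has an invertible limit for its fundamental matrix $X_n$. The \emph{model system} is \e{sys} with $E_n=0$.

\begin{lemma}\label{red}
If the model system is regular, then the oscillating formula and the last assertion of Theorem~\ref{T3} hold. Conversely, if for one value of $z$ all solutions satisfy \e{osc}, then the model system is regular.
\end{lemma}

\begin{proof}
The first statement follows from \e{back} and the perturbation principle, in which the convergence is locally uniform in $z$.

For the converse, associate with each large $n$ an index $m>n$ as follows. If $\theta_\infty>0$, take $m=n+1$. If $\theta_\infty=0$, take the first $m$ with $\phi_m-\phi_n\geq1$. In both cases $|\sin(\phi_m-\phi_n)|\geq c$ and $\sum_{j=n}^{m-1}(|c_j|+\|E_j\|)\to0$. Hence $\xi_m=(\Phi_m\Phi_n^{-1}+o(1))\xi_n$. For $\zeta_n=\Phi_n^{-1}\xi_n$, relations \e{osc} and \e{back} give
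\[
e^{i\phi_j}(\chi_\infty\zeta_n^+-\kappa_-)+e^{-i\phi_j}(\bar\chi_\infty\zeta_n^--\kappa_+)=o(1+\|\zeta_n\|),\q j=n,m .
\]
The determinant of this pair of equations is separated from zero, so $\zeta_n$ converges. Thus $\Phi_n^{-1}X_n$ has a limit for a fundamental matrix $X_n$ of \e{sys}. This limit is invertible, because the determinants of the matrices in \e{sys} are non-zero and equal $1+O(\|E_n\|)$. By the perturbation principle, the model system is regular too.
\end{proof}

\subsection{A sum rule}

Put $\tau_n=\tanh c_n$ and $\lambda_n=e^{-2i\theta_n}$. Given a complex sequence $\mu_n\to0$, define
\[
e_n=\mu_{n+1}-\lambda_n\mu_n-\tau_n,\qquad h_n=|e_n|+|\tau_n|\big(|\tau_n|+|\mu_n|+|\mu_{n+1}|\big).
\]

\begin{lemma}\label{sum}
Suppose that $\sum_{n<N}h_n\leq C(1+S_N)$ for a non-decreasing sequence $S_N\geq0$. If $S_N$ is bounded, then the model system is regular. If $S_N\to\infty$ and the model system is regular, then
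\begin{equation}\label{rule}
\sum_{n<N}\tau_n\Im\mu_{n+1}=o(S_N).
\end{equation}
\end{lemma}

\begin{proof}
Let $T_n=\left(\begin{smallmatrix}1&\bar\mu_n\\ \mu_n&1\end{smallmatrix}\right)\to I$. The first column of $H_n\Lambda_nT_n-T_{n+1}\Lambda_n$ equals
\[
(\tau_n\mu_ne^{-i\theta_n},\,-e_ne^{i\theta_n})^\top+O(\tau_n^2),
\]
and the second one consists of the conjugate entries in reverse order. So $T_{n+1}^{-1}H_n\Lambda_nT_n=\Lambda_n+O(h_n)$, and the first assertion follows from the perturbation principle.

If the model system is regular, it has a solution with $e^{-i\phi_n}\xi_n^+\to1$ and $\rho_n:=\xi_n^-/\xi_n^+\to0$. For large $n$, the system gives
\[
\frac{e^{-i\phi_{n+1}}\xi_{n+1}^+}{e^{-i\phi_n}\xi_n^+}=(1+\tau_n\lambda_n\rho_n)\cosh c_n,\qquad
\rho_{n+1}=\lambda_n\rho_n+\tau_n(1-\lambda_n\rho_n\rho_{n+1}).
\]
By the first relation, the series of principal values
\[
\arg(1+\tau_n\lambda_n\rho_n)=\tau_n\Im(\lambda_n\rho_n)+o(1)\tau_n^2
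\]
converges. By the second one and the definition of $e_n$,
\[
(\bar\mu_n\rho_n)'=(\tau_n+\bar e_n)\lambda_n\rho_n+\tau_n\bar\mu_{n+1}(1-\lambda_n\rho_n\rho_{n+1}).
\]
Taking imaginary parts, we get
\[
\tau_n\Im\mu_{n+1}=\arg(1+\tau_n\lambda_n\rho_n)-\Im(\bar\mu_n\rho_n)'+o(1)h_n .
\]
Summation over $n<N$ yields \e{rule}.
\end{proof}

\subsection{The non-critical case}

Let us prove part $1^0$ of Theorem~\ref{T3}. Near $\theta_\infty$, the function $\ln Z$ depends smoothly on $\cos\theta$ with a non-zero derivative. So $\tau_n=\Psi(\theta_n)d_n+O(d_n^2)$, where $\Psi$ is smooth and real, $\Psi(\theta_\infty)\neq0$. Also $|\theta_n'|\leq C|d_n|$ and $d_n\to0$. For $\theta$ close to $\theta_\infty$, define
\[
m(\theta,\omega)=\Psi(\theta)\,\frac{1-p(\omega)/p(2\theta)}{e^{i\omega}-e^{-2i\theta}}=\sum_jm_j(\theta)e^{ij\omega}.
\]
The denominator has a simple zero at $\omega=-2\theta$, where the numerator vanishes because $p$ is even. Hence $m$ is smooth in both variables, and $|m_j|+|\partial_\theta m_j|\leq C(1+|j|)^{-3}$. Put
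\[
\mu_n=\sum_jm_j(\theta_n)d_{n+j},\q \tilde d_n=\sum_j(1+|j|)^{-3}|d_{n+j}|,\q S_N=\sum_{n<N}d_n^2 .
\]
Then $|\mu_n|+|\mu_{n+1}|\leq C\tilde d_n\to0$. Replacing $\theta_{n+1}$ by $\theta_n$ in $\mu_{n+1}$, we find that
\[
\mu_{n+1}-\lambda_n\mu_n=\Psi(\theta_n)\Big(d_n-\frac{(p(D)d)_n}{p(2\theta_n)}\Big)+O(|d_n|\tilde d_n).
\]
Thus $h_n\leq C(|(p(D)d)_n|+|d_n|\tilde d_n)$. Since $\sum_{n<N}|d_nd_{n+j}|\leq S_N+C|j|$, we have
\[
\sum_{n<N}|d_n|\tilde d_n+\sum_{n<N}h_n\leq C(1+S_N).
\]
The sufficiency of $d\in\ell^2$ now follows from Lemmas~\ref{sum} and~\ref{red}.

To prove the necessity, suppose that $S_N\to\infty$, and set $\hat d_N(\omega)=\sum_{n<N}d_ne^{-in\omega}$. For a smooth periodic $g$, the Parseval identity gives
\begin{equation}\label{Pars}
\sum_{n<N}d_n(g(D)d)_n=\frac1{2\pi}\int_{-\pi}^\pi g|\hat d_N|^2d\omega+O(1),
\end{equation}
the error being at most $\sup d_n^2\sum|jg_j|$. For $g(\omega)=e^{i\omega}m(\theta_\infty,\omega)$ we have
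\[
\tau_n\mu_{n+1}=\Psi(\theta_\infty)d_n(g(D)d)_n+o(1)|d_n|\tilde d_n .
\]
The function $|\hat d_N|^2$ is even, and the even part of
\[
\Im\frac{e^{i\omega}}{e^{i\omega}-e^{-2i\theta}}=-\frac12\cot\Big(\theta+\frac\omega2\Big)
\q\text{equals}\q-\frac{\sin2\theta}{2(\cos\omega-\cos2\theta)} .
\]
Therefore
\[
\sum_{n<N}\tau_n\Im\mu_{n+1}=-\frac{\Psi(\theta_\infty)^2}{4\pi}\int_{-\pi}^\pi\sigma|\hat d_N|^2d\omega+o(S_N)
\]
with the continuous function
\[
\sigma(\omega)=\frac{\sin2\theta_\infty}{\cos\omega-\cos2\theta_\infty}\Big(1-\frac{p(\omega)}{p(2\theta_\infty)}\Big).
\]
By our assumptions, $\sigma$ is non-zero and of one sign on the zero set of $p$. By compactness, $\pm\sigma\geq c-Cp$ everywhere for one choice of the sign. Moreover, $\int p|\hat d_N|^2d\omega=O(1)$ by \e{NR} and \e{Pars}. So the modulus of $\int\sigma|\hat d_N|^2d\omega$ is at least $2\pi cS_N-O(1)$. Thus \e{rule} fails, and by Lemmas~\ref{sum} and~\ref{red} so does the oscillating formula. \qed

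\subsection{The critical case}

Let us prove part $2^0$. We have $Z=\sqrt{1+L^2}-L$ in case (a) and $Z=1/L$ in case (b). Put $\Psi(\theta)=1$ and $\Psi(\theta)=1/\cos\theta$, respectively. Since $L_n\to\infty$ and $L_n'\to0$, Taylor's formula gives
\begin{equation}\label{cL}
c_n=-\tfrac12L_n'\Psi(\theta_n)\sin\theta_n+O\big((L_n'/L_n)^2\big),
\end{equation}
and the same relation holds for $\tau_n$. Take $\mu_n=\frac i4L_n'\Psi(\theta_n)e^{i\theta_n}\to0$. Then $(1-\lambda_n)\mu_n$ is the leading term in \e{cL}. As $|\theta_n'|\leq C|L_n'|L_n^{-2}$, we get
\[
e_n=\mu_n'+O\big((L_n'/L_n)^2\big)=O\big(|L_n''|+(L_n'/L_n)^2\big).
\]
It follows that $h_n\leq C(|L_n''|+(L_n')^2/L_n)$ and
\[
\tau_n\Im\mu_{n+1}=-\frac{(L_n')^2}{8L_n}(1+o(1))+O(|L_n''|).
\]
We apply Lemma~\ref{sum} with $S_N=\sum_{n<N}(L_n')^2/L_n$. If $S_N$ is bounded, the model system is regular. Otherwise the sum in \e{rule} equals $-(1/8+o(1))S_N$, and the system is not regular. Lemma~\ref{red} concludes the proof of Theorem~\ref{T3}. \qed

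\section{Discussion}

\subsection{Examples}

\begin{example}
Let $a_n=n^2$ and $\beta_n=2\pm n^{-s}$, $s>0$, where the signs are arbitrary but change on a set of positive lower density. Assumptions \e{Y} require $s>1$. By Theorem~\ref{T2}, formula \e{Y+} holds if and only if $s>1/2$.
\end{example}

\begin{example}
Let $\gamma_n=1+n^{-s}$, $s>0$. For $s<2$, Proposition~\ref{amp} applies and $A_n^2$ has the order $n^{s/2}$. For $s\geq2$ we have $A_n^2\geq cn$, so $\{A_n'\}\notin\ell^2$. Thus the formula of Theorem~\ref{T1} holds if and only if $s<2$ and $\sum n^{s/2}|b_n|^{-1}<\infty$.

The coefficients of \cite{Y2} satisfy $\gamma_n^2=1+\tau/n+O(n^{-2})$ and $|b_n|\sim2n^\sigma$. For $\tau>0$, Proposition~\ref{amp} applies again, and \e{crit} reduces to the assumption $\sigma>3/2$ made there. For $\tau<0$ and $\sigma>3/2$, Theorem~\ref{T3} applies in setting (b) with $\cot\theta_n=\sqrt{n/|\tau|}$.
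\end{example}

\begin{remark}
Under assumptions \e{Y} with $|\beta_\infty|>1$, Corollary~\ref{SA} and \e{QQ} show that $J_0$ is essentially self-adjoint if and only if $\sum a_n^{-1}e^{2\psi_n}=\infty$. In \cite[Sect.~4.2]{Y1} this criterion is stated with $\psi_n$ replaced by $n\arccosh|\beta_\infty|$, which is not correct in borderline cases. For $a_n=e^{2n}$ and $\beta_n=\cosh(1-1/n)$, the series of \cite{Y1} diverges, but $a_n^{-1}e^{2\psi_n}=O(n^{-2})$ and the deficiency indices are $(1,1)$.
\end{remark}

\subsection{Proof of Theorem~\ref{T4}}

Write $\beta_\infty=\cos\theta$, $\theta\in(0,\pi)$. By Dirichlet's approximation theorem, there are integers $0<n_1<n_2<\cdots$ with $|\sin n_j\theta|\leq2^{-j}$. For a real sequence $t\in\ell^2$, put $\beta_{n_j}=\beta_\infty+t_j$ and $\beta_n=\beta_\infty$ for all other $n$. Let $U_j=t_1+\cdots+t_j$. We claim that, for bounded $U_j$, formula \e{Y-} holds if and only if $U_j$ converges.

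Since $k_n=1$, we are in setting (a) with $\cos\theta_n=\beta_n$. By Lemma~\ref{red}, it suffices to consider $z=0$, that is, the equation $y_{n-1}+y_{n+1}=2\beta_ny_n$. Between consecutive points $n_j$ a solution is a linear combination of $\cos n\theta$ and $\sin n\theta$. On passing $n_j$, the vector of its coefficients is multiplied by the unimodular matrix
\[
I+\frac{2t_j}{\sin\theta}\begin{pmatrix}-\sin n_j\theta\\ \cos n_j\theta\end{pmatrix}
\begin{pmatrix}\cos n_j\theta&\sin n_j\theta\end{pmatrix}
=I+\frac{2t_j}{\sin\theta}\mathsf N+O(2^{-j}),\q \mathsf N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
By the perturbation principle, the product of the first $j$ of these matrices equals
\[
(I+2U_j\mathsf N/\sin\theta)(K+o(1)),\q\det K\neq0 .
\]
Furthermore, $\theta_{n_j}=\theta-t_j/\sin\theta+O(t_j^2)$, so $\phi_n-n\theta$ converges if and only if $U_j$ does. If $U_j$ converges, these two facts give \e{Y-}.

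Conversely, the initial vector $K^{-1}(0,1)^\top$ yields a solution $y_n=\sin n\theta+o(1)$. If \e{Y-} holds for it, then, using this formula at $n$ and $n+1$, we find that $2i\kappa_-e^{i\phi_n}=e^{in\theta}+o(1)$. The increments of $\phi_n-n\theta$ tend to zero, so this sequence converges. The claim is proved.

Suppose now that the functions $\Theta_n$ exist. The sets $\mathcal K_M=\{t\in\ell^2:\sum\Theta_n\leq M\}$, $M\in\mathbb N$, are closed in $\ell^2$ with respect to coordinatewise convergence. By the claim, they cover the Banach space $\mathcal X$ of those $t\in\ell^2$ for which $U_j$ converges, with the norm $\|t\|_{\ell^2}+\sup|U_j|$. By Baire's theorem, some $\mathcal K_M$ contains a ball of $\mathcal X$. Let $t^0$ be its center, and put
\[
t_j=\epsilon\big(\sin\ln(j+1)-\sin\ln j\big).
\]
For small $\epsilon>0$, the sum of $t^0$ and any truncation of $t$ lies in this ball. Hence $t^0+t\in\mathcal K_M$, so \e{Y-} holds for $t^0+t$. But the partial sums of $t^0+t$ are bounded and divergent, which contradicts the claim. \qed

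\begin{remark}
The same construction shows that $d\in\ell^2$ is not sufficient in Theorem~\ref{T3} without \e{NR}. It also shows that $\theta_\infty=\pi/2$ must be excluded from the necessity statement. Indeed, take $\theta=\pi/2$, $n_j=2j$ and $t_j=(-1)^j(j+1)^{-1/2}$. Both $\sum t_j$ and $\sum\arcsin t_j$ converge, so \e{Y-} holds. Condition \e{NR} is satisfied with $p=\cos^2\omega$, and yet $d\notin\ell^2$.
\end{remark}

\subsection{The continuous analogue and the scope of the results}

If $\vartheta_n>0$, the solutions of \e{y} with $z=0$ are the values $y_n=u(\varphi_n)$ of solutions of
\[
\frac{d}{dx}\Big(Z\frac{du}{dx}\Big)=Zu,\qquad Z(x)=\tanh\vartheta_n\q\text{for}\q\varphi_n<x<\varphi_{n+1}.
\]
This is a diagonal canonical system at an imaginary value of the spectral parameter. Identity \e{id1} reflects the monotonicity of $e^{-2x}Zu\,du/dx$. The first condition \e{crit} plays the role of the Szeg\H{o} condition of \cite{BD}, which compares local averages of $Z$ and $Z^{-1}$. Our proofs do not use the results of \cite{BD}.

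Theorem~\ref{T1} settles the case \e{large} completely. For small diagonal elements our characterization is limited to the classes of Theorem~\ref{T3}, and Theorem~\ref{T4} shows that a test by series with non-negative terms cannot cover all coefficients. We have not studied rates of convergence. When our conditions fail, formulas with other, corrected, leading terms may still be true, as they are in the Stolz classes \cite{ST1,ST2} and in the doubly critical case of \cite{Y2}.

\end{document}
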